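# An effective decomposition theorem for Alexandrov 3-spaces and the non-orientable homeomorphism problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco Reyna, Galaz-García, Gómez-Larrañaga, Guijarro and Heil proved that every closed Alexandrov 3-space has a unique normal prime decomposition. We strengthen this to an effective classification. We refine the decomposition to a complete invariant, compute that invariant from a triangulation, and decide when two such invariants agree. This solves the homeomorphism problem for closed Alexandrov 3-spaces. It includes closed non-orientable 3-manifolds, a case left open by Kuperberg.

## 1. Introduction

A *space* is a closed connected Alexandrov 3-space, considered up to homeomorphism. Equivalently [GG], a space $X$ is obtained by coning off the boundary components of a compact connected 3-manifold $M_X$ whose boundary consists of projective planes. The cone points form the set $\operatorname{Sing}X$, which may be empty. Algorithms receive spaces as finite simplicial complexes.

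Write $\Sigma$ for the suspension of $P^2$. Write $\#$ for the ordinary connected sum and $\widehat\#$ for the sum at singular points. A space is *prime* if every ordinary splitting has a summand $S^3$ and every singular splitting has a summand $\Sigma$.

### Previously known results

The paper [FGGGH] proves that:

- every space has a prime decomposition;
- *normal* prime decompositions, in which one splits first along spheres and then along projective planes, are unique;
- a singular sum can depend on the points chosen;
- infinitely many prime spaces are not irreducible.

It builds on work of Negami [Ne] and Heil–Negami [HN] on systems of projective planes. These results do not tell us how to decide whether two factors, or two ways of gluing them, are the same.

The homeomorphism problem is known to be solvable for *orientable* 3-manifolds. See Matveev [Mat], Scott–Short [SS], Kuperberg [Ku] and the survey [La]. Kuperberg explicitly leaves the non-orientable case for future work, pointing to two-sided projective planes and Klein bottles [Ku, §1]. For non-orientable manifolds, Préaux [Pr] finds the projective planes algorithmically and solves the conjugacy problem. The hyperbolic and Sol cases are covered by the isomorphism algorithms of [DGu] and [Se]. I know of no earlier general solution for non-orientable manifolds or for singular spaces.

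### New results

An *atom* is a space $Y$ such that $M_Y$ is irreducible and every two-sided $P^2$ in $M_Y$ is boundary-parallel. For singular spaces this is irreducibility in the sense of [FGGGH]. For manifolds it is $P^2$-irreducibility.

An *assembly* $\mathfrak A$ is a finite disjoint union of atoms together with some disjoint pairs of singular points. Its graph has a vertex for each atom and an edge for each pair. Loops and multiple edges are allowed, and the graph must be connected.

- The *realization* $|\mathfrak A|$ is obtained by removing cone neighbourhoods of the paired points and gluing the resulting projective planes in pairs.
- The assembly is *reduced* if it has just one atom, or if none of its atoms is $\Sigma$.
- An *isomorphism* of assemblies is a homeomorphism of the disjoint unions that matches the pairs.

**Theorem A.** *Let $X$ be a space with $M_X$ non-orientable. This includes every singular space.*

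1. *There is a decomposition*
$$X\cong|\mathfrak A_1|\,\#\cdots\#\,|\mathfrak A_n|\,\#\,l\,(S^2\tilde\times S^1)$$
*in which the $\mathfrak A_i$ are reduced assemblies other than $S^3$. The number $l$ and the unordered list of isomorphism classes of the $\mathfrak A_i$ form a complete homeomorphism invariant.*
2. *An algorithm computes this decomposition.*
3. *An algorithm decides whether two such invariants agree.*

*Consequently, the homeomorphism problem is decidable for all closed Alexandrov 3-spaces. In particular, it is decidable for all closed 3-manifolds, orientable or not.*

The main step is the following.

**Theorem B.** *Given atoms $Y,Y'$ and a bijection $\sigma:\operatorname{Sing}Y\to\operatorname{Sing}Y'$, one can decide whether $\sigma$ extends to a homeomorphism $Y\to Y'$.*

We also describe all prime spaces and remove the normality hypothesis from the uniqueness theorem. Call a prime decomposition *irredundant* if no factor is $S^3$ and no singular sum uses a point of a factor $\Sigma$. For $X\ne S^3$, offending factors can simply be deleted.

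**Theorem C.**

1. *The prime spaces are the two $S^2$-bundles over $S^1$ and the realizations of reduced assemblies whose graphs have no separating edge.*
2. *Any two irredundant prime decompositions of a space, with the two kinds of sum taken in any order, have the same factors, up to order and exchange of the two $S^2$-bundles.*

Theorems A(1) and C are short consequences of the methods of Kneser–Milnor and Negami. The principal new results are Theorems B and A(3). Comparing orientation covers would not suffice: $T^3$ is the orientation cover of both $T^3/\pm1$ and the product of a Klein bottle with a circle.

The reduction to marked vertex groups follows the strategy of Sela, Dahmani–Groves [DGr] and Dahmani–Guirardel [DGu]. The use of fibre slopes to control gluing maps goes back to Waldhausen. We claim no bound on running time.

## 2. Tools

We pass freely between the topological, PL and smooth categories for 3-manifolds.

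**(T1) Surfaces** ([Ep]; [Ne, Lemma 1.1]). Homotopic homeomorphisms of closed surfaces are isotopic. Every homeomorphism of $P^2$ is isotopic to the identity. A projective plane in the interior of $P^2\times I$ cuts it into two products.

Thus realizations are well defined. Together with Moise's theorem, this also shows that a bijection of singular sets extends to a homeomorphism $X\to X'$ exactly when it is induced by a PL homeomorphism $M_X\to M_{X'}$.

**(T2) Kneser–Milnor** [Hem, Ch. 3]. The manifold $M_X$ is a sum of irreducible manifolds and $S^2$-bundles over $S^1$. The irreducible summands other than $S^3$, and the number of bundles, are unique. If $M_X$ is non-orientable, these data determine it, and all the bundles may be taken non-orientable.

**(T3) Geometrization** (Thurston, Perelman; see [Sc], [Ku, §5]). A closed orientable irreducible 3-manifold is geometric, or has a non-empty JSJ system of tori, unique up to isotopy. Each JSJ piece is one of the following:

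- hyperbolic of finite volume;
- Seifert fibred over a hyperbolic orbifold, with one fibration up to isotopy;
- the twisted $I$-bundle over the Klein bottle, with two fibrations up to isotopy.

Fibres coming from the two sides of a JSJ torus are never parallel. Nil and $\widetilde{SL_2}$ have no orientation-reversing isometries.

**(T4) Finite group actions** ([MS, Theorems 2.1, 2.2, 8.1, 8.6]; [DL, Theorems E and H, and the finite-volume extension of H]). A smooth finite group action preserves:

- a geometric structure, on a closed geometric 3-manifold;
- a complete hyperbolic metric on the interior, on a compact manifold whose interior is hyperbolic of finite volume;
- a JSJ system, on a non-geometric manifold as in (T3);
- a Seifert fibration, on a compact orientable Seifert manifold with hyperbolic base;
- a product structure, on $T^2\times I$.

**(T5) Rigidity.** Isomorphisms between lattices in $\operatorname{Isom}\mathbb H^3$ are induced by isometries (Mostow–Prasad). Those between Euclidean crystallographic groups are induced by affine maps (Bieberbach). Those between cocompact discrete subgroups of $\operatorname{Isom}\mathbb H^2$, reflections allowed, are induced by homeomorphisms of $\mathbb H^2$ [Mac].

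**(T6) Orientable algorithms** ([Ku, Theorems 1.1, 5.4, 6.1]; see also [DGr]). For closed orientable 3-manifolds, one can decide homeomorphism and compute the prime and JSJ decompositions, the geometries and the Seifert fibrations. For two orientable finite-volume hyperbolic manifolds, one can list without repetition the finitely many isotopy classes of homeomorphisms between them. Equivalently, one can list the isomorphisms of their groups up to inner automorphisms.

**(T7) Marked hyperbolic groups** [DGu, Theorem 4]. Let $B,B'$ be word-hyperbolic groups, possibly with torsion, with finite tuples $S_1,\dots,S_r$ and $S'_1,\dots,S'_r$. One can decide whether some isomorphism sends each $S_j$ to a conjugate of $S'_j$. One can also compute a finite generating set for the group of automorphisms of $B$ sending each $S_j$ to a conjugate of itself.

**Searching.** PL homeomorphisms of finite simplicial pairs can be enumerated using rational subdivisions. Isomorphisms of finitely presented groups and conjugating elements can also be enumerated. So an object of one of these kinds that is known to exist can be found *by search*. All groups below are finitely presented and residually finite, so their word problems are uniformly solvable.

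## 3. Assemblies

The following is essentially Negami's uniqueness theorem for complete systems of projective planes. We include a proof in the form we need.

**Proposition 3.1.** *Realization is a bijection from isomorphism classes of reduced assemblies to homeomorphism classes of spaces $X$ with $M_X$ irreducible. In such a realization, every two-sided $P^2$ is boundary-parallel or isotopic to a gluing surface.*

*Proof.* A two-sided $P^2$ is incompressible and lies in no ball. So a manifold is irreducible exactly when all the pieces obtained by cutting along such surfaces are irreducible.

Let $M=M_X$ be irreducible. Call a system of disjoint two-sided projective planes *essential* if no two are parallel and none is boundary-parallel. By (T1), an assembly is reduced exactly when its gluing system is essential. Haken finiteness gives a maximal essential system. By maximality and (T1), cutting along it and coning gives atoms. This proves surjectivity.

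Next, any system $\mathcal Q$ can be isotoped off any other system $\mathcal P$. Make them transverse. Each intersection curve is two-sided in both surfaces, so it bounds a disc in each. Take an innermost disc $D\subset\mathcal P$, and let $D'\subset\mathcal Q$ be the disc with the same boundary. The sphere $D\cup D'$ bounds a ball. Each component of $\mathcal Q\setminus D'$ is two-sided and non-orientable, so it lies outside that ball. Pushing $D'$ across the ball reduces the number of intersection curves.

The last assertion of the proposition now follows from the definition of an atom.

Finally, let $\mathcal P,\mathcal Q$ be the gluing systems of two reduced assemblies for $M$, and make them disjoint. Each member of $\mathcal Q$ cobounds a product with a member of $\mathcal P$, inside one piece of $M$ cut along $\mathcal P$. Since $\mathcal Q$ is essential, (T1) shows that these products are disjoint. So $\mathcal Q$ is isotopic to a subsystem of $\mathcal P$. By symmetry the two systems have the same size. Hence they are isotopic, and the assemblies are isomorphic. ∎

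Theorem A(1) follows from this proposition and (T2).

**Proof of Theorem C.** (1) Ordinary splittings of $X$ correspond to those of $M_X$. So a prime space is an $S^2$-bundle or has irreducible $M_X$. The two bundles contain no two-sided $P^2$, so they are prime spaces.

Suppose $X=|\mathfrak A|$ with $\mathfrak A$ reduced. A singular splitting is given by a separating $P^2$. By Proposition 3.1, this surface is boundary-parallel or corresponds to a separating edge. In the first case one summand is $\Sigma$. In the second, both summands realize reduced assemblies with no atom $\Sigma$, so neither is $\Sigma$. This proves (1).

(2) Record a decomposition as a tree of factors with ordinary and singular edges, and delete the ordinary edges. A component with more than one vertex consists of singular primes other than $\Sigma$. Their reduced assemblies have no separating edges. They also have no atom $\Sigma$, because a reduced assembly containing that atom realizes $\Sigma$ or $P^2\times S^1$.

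Such a component therefore realizes a reduced assembly whose separating edges are exactly its singular sums. Hence the components give the Kneser–Milnor summands of $M_X$. These are determined by (T2), and Proposition 3.1 then determines their factors. ∎

## 4. Cutting atoms into geometric pieces

Let $Y$ be a space with $M_Y$ non-orientable. Regard $Y$ as a smooth orbifold with singular points modelled on $\mathbb R^3/\pm1$. Then $Y=N/\iota$, where $N$ is a closed orientable manifold and $\iota$ is an orientation-reversing involution. The group $\Gamma=\pi_1^{\rm orb}Y=\pi_1M_Y$ acts on the universal cover $\widetilde N$, with the following property.

> $(*)$ A non-trivial element of $\Gamma$ that fixes a point is an involution, and its derivative at that point is $-I$.

**Lemma 4.1.** *The space $Y$ is an atom if and only if $N$ is irreducible. In that case either $N$ is aspherical, or $N=S^3$ and $Y=\Sigma$.*

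*Proof.* For singular $Y$, the first statement is [FGGGH, Lemma 3.8 and Proposition 3.17]. For manifolds, both conditions are equivalent to $\pi_2=0$, by the sphere and projective plane theorems and the Poincaré conjecture.

If $N$ is irreducible and not aspherical, then $\Gamma$ is finite. By (T4), $Y=S^3/\Gamma$ with $\Gamma\subset O(4)$. An orientation-reversing element of $O(4)$ has eigenvalue $1$. So by $(*)$, every such element of $\Gamma$ is the negative of a reflection. The product of two of them fixes a circle, and is therefore trivial. Thus $|\Gamma|=2$ and $Y=\Sigma$. ∎

Suppose $N$ is irreducible and not geometric. A *cutting system* is a disjoint union $\mathcal F\subset\operatorname{int}M_Y$ of two-sided tori and Klein bottles such that:

- its preimage in $N$ is a JSJ system in which some tori have been replaced by two parallel copies;
- $\iota$ preserves each resulting product region and exchanges its ends.

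Cutting systems exist. Take an invariant JSJ system by (T4). Whenever $\iota$ preserves a torus and exchanges its sides, replace that torus by the boundary of an invariant product neighbourhood. By $(*)$, the resulting tori miss the fixed points, and they project to a cutting system.

A cutting system can be found by search. Enumerate PL surfaces $\mathcal F$, together with PL homeomorphisms of $N$ carrying their preimages to the computed JSJ system with some tori doubled. Then check the condition on $\iota$.

If $N$ has geometry $\mathbb H^3$ or $\mathbb H^2\times\mathbb R$, put $\mathcal F=\emptyset$.

A *piece* $V$ is a component of $Y$ cut along $\mathcal F$. It has the form $W$ or $W/\iota$, where $W$ is a component of $N$ cut along the preimage of $\mathcal F$. There are three types.

- **H:** $W$ is hyperbolic of finite volume.
- **E:** $W$ is $T^2\times I$ or the twisted $I$-bundle over the Klein bottle. Here $\partial V$ is connected.
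- **S:** $W$ is Seifert fibred with hyperbolic base. It has boundary or has geometry $\mathbb H^2\times\mathbb R$, so it is finitely covered by a product of a surface and a circle.

## 5. Extending a boundary map over a piece

Let $V$ be a piece, with $G=\pi_1^{\rm orb}V$, $G^+=\pi_1W$ and universal cover $\widetilde V$. The manifold $\widetilde V$ is contractible. By Smith theory, the fixed set of an involution in $G$ is non-empty and mod 2 acyclic. By $(*)$, it is one point.

So conjugacy classes of involutions correspond bijectively to singular points $x\in V$. Choose representatives $t_x$. The same correspondence holds for $\Gamma$ and $Y$.

For each component $F$ of $\partial V$, choose a lift $\widetilde F\subset\partial\widetilde V$. Let $P_F\cong\pi_1F$ be its stabilizer.

Now let $V'$ be a piece of the same type. Suppose we are given a PL homeomorphism $b:\partial V\to\partial V'$ and a bijection $\sigma$ between the singular points. Write $F'=b(F)$. A lift $\widetilde F\to\widetilde F'$ of $b$ gives an isomorphism $b_*:P_F\to P_{F'}$.

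Let $S_1,\dots,S_r$ consist of a generating tuple for each $P_F$ and the one-term tuples $(t_x)$. Let $S'_j$ be the corresponding tuple $b_*(S_j)$ or $(t_{\sigma(x)})$. Call an isomorphism $\phi:G\to G'$ *marked* if there are $g_j\in G'$ with
$$\phi(S_j)=g_jS'_jg_j^{-1}\qquad(1\le j\le r).\tag{1}$$
This notion does not depend on the choices of lifts and representatives.

**Proposition 5.1.**

(i) *If a marked isomorphism exists, then $b\cup\sigma$ extends to a homeomorphism $V\to V'$.*

(ii) *It is decidable whether a marked isomorphism exists.*

For (i), it suffices to construct a $\phi$-equivariant homeomorphism $\tilde f:\widetilde V\to\widetilde V'$ such that
$$\tilde f(\widetilde F)=g_j\widetilde F'\quad\text{when }S_j\text{ is the tuple for }F.\tag{2}$$
Indeed, the induced homeomorphism $f$ extends $\sigma$, because involutions have unique fixed points. Also $g_j^{-1}\tilde f|_{\widetilde F}$ is $b_*$-equivariant. So $f|_F$ is homotopic, and hence isotopic, to $b|_F$. We can then correct $f$ in a collar.

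In types H and S, distinct components of $\partial\widetilde V'$ have distinct stabilizers, so (2) is automatic.

For (ii) we use the following lemma.

**Lemma 5.2.** *Let $A\lhd G$ and $A'\lhd G'$ be free abelian with given finite bases. Assume the word problem is solvable in these groups and in the quotients. Fix isomorphisms $\alpha:A\to A'$ and $\beta:G/A\to G'/A'$, and elements $c_j\in G'/A'$. One can decide whether some isomorphism $\phi$ inducing $\alpha$ and $\beta$ satisfies (1) with each $g_j$ mapping to $c_j$.*

*Proof.* Let $x_i$ be the generators of a finite presentation of $G$. Choose lifts $y_i\in G'$ of $\beta(x_iA)$ and lifts $z_j$ of $c_j$. We seek
$$\phi(x_i)=a_iy_i,\qquad g_j=d_jz_j,\qquad a_i,d_j\in A'.$$
The relators of $G$, the requirement $\phi|_A=\alpha$, and (1) give finitely many equations.

If one of them fails in $G'/A'$, there is no solution. Otherwise, move the unknowns to the left using the conjugation action on $A'$. The equations become an inhomogeneous linear system over $\mathbb Z$ with computable coefficients, whose solvability is decidable. Any solution defines an isomorphism, by the five lemma. ∎

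### 5.1. Type H

By (T4), $V$ and $V'$ are finite-volume hyperbolic orbifolds with their cusps truncated. By (T5), every isomorphism $G\to G'$ is induced by an isometry of the complete orbifolds. Adjusting the truncations gives $\tilde f$. This proves (i), and shows that every isomorphism carries $G^+$ onto $G'^+$.

For (ii), we first list all isomorphisms $G\to G'$ up to inner automorphisms. There are none if exactly one of $V,V'$ is orientable. Otherwise, use (T6) to list the isomorphisms $\psi:G^+\to G'^+$ up to inner automorphisms. If both pieces are orientable, this is the required list.

If neither is orientable, choose $s\in G\setminus G^+$ and $s'\in G'\setminus G'^+$. A lattice has trivial centralizer, so conjugation embeds $G$ in $\operatorname{Aut}G^+$, and likewise for $G'$. Thus $\psi$ extends if and only if
$$\psi\circ\operatorname{ad}(s)\circ\psi^{-1}=\operatorname{ad}(s')\quad\text{in }\operatorname{Out}G'^+,$$
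and the extension is then unique. We test this by locating both sides, by search, in the list of elements of $\operatorname{Out}G'^+$.

It remains to test whether a listed $\phi$ is marked. The element $\phi(t_x)$ is conjugate to exactly one chosen involution. The subgroup $\phi(P_F)$ is conjugate to exactly one chosen boundary subgroup. Find these by search, and check that they are $t_{\sigma(x)}$ and $P_{F'}$.

Since $P_{F'}$ is its own normalizer, we obtain an isomorphism $P_F\to P_{F'}$ that is well defined up to inner automorphisms. We must compare it with $b_*$. For torus and Klein bottle groups, two isomorphisms agree up to an inner automorphism exactly when they agree on $H_1$. This proves (ii).

### 5.2. Type E

Here $P=P_F$ has index two in $G$. Let $A\cong\mathbb Z^2$ be the translation subgroup of $P$. It is characteristic in $P$, and hence normal in $G$. The finite group $G/A$ acts on $\widetilde V/A=T^2\times I$.

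By (T4), we may write $\widetilde V=\mathbb R^2\times[-1,1]$ with a product action. The action on $\mathbb R^2$ is isometric. The action on $[-1,1]$ is by a sign character with kernel $P$. By $(*)$, the action on $\mathbb R^2$ is faithful.

After composing a marked isomorphism with an inner automorphism, we may assume that $\phi|_P=b_*$ and that the corresponding $g_j$ is $1$. Then $\phi$ respects the sign characters. By (T5), it is induced by an affine map of $\mathbb R^2$. The product of that map with a suitable choice of $\pm\mathrm{id}$ is equivariant and satisfies (2). This proves (i).

The same normalization determines $\alpha=b_*|_A$. Since $G/A$ and $G'/A'$ are finite, there are finitely many choices of $\beta$ and of the $c_j$. Lemma 5.2 proves (ii).

### 5.3. Type S

By (T4), $\widetilde V$ has a $G$-invariant fibration by lines. Its base $C$ is the universal cover of the base orbifold of $W$. Let $h\in G^+$ be the regular fibre, and put
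$$Z=\langle h\rangle,\qquad B=G/Z,\qquad ghg^{-1}=h^{\varepsilon(g)}.$$
A bar denotes the image in $B$.

The group $B$ acts faithfully on $C$. This is standard for $G^+/Z$. An element outside $G^+$ acting trivially on $C$ would reverse every line. It would then have non-isolated fixed points, contrary to $(*)$.

So $C/B$ is a compact hyperbolic 2-orbifold, possibly with mirrors. Identify $C$ with a convex subset of $\mathbb H^2$ with geodesic boundary, and $B$ with a non-elementary discrete group. Then $B$ is word-hyperbolic and has no non-trivial normal cyclic subgroup. Hence $Z$ is the largest normal cyclic subgroup of $G$.

Every marked $\phi$ therefore sends $h$ to $h'^{\pm1}$. It induces an isomorphism $\beta:B\to B'$ that is marked with respect to the tuples $\bar S_j,\bar S'_j$.

**Proof of (i).** Adjoin to $B$ the reflections in the boundary lines of $C$. This gives a cocompact discrete group $\widehat B$, and the translates of $C$ tile $\mathbb H^2$. A presentation of $\widehat B$ is obtained from one of $B$ by adding, for each $F$, an involution $r_F$ commuting with $\bar P_F$.

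Thus $\beta$ extends to an isomorphism $\widehat B\to\widehat B'$ with $r_F\mapsto\bar g_jr_{F'}\bar g_j^{-1}$. By (T5), it is induced by a homeomorphism $k$ of $\mathbb H^2$. This map matches the axes of the conjugates of the added reflections, so it takes tiles to tiles. The only $B'$-invariant tile is $C'$, so $k(C)=C'$.

We lift $k$ by the averaging argument familiar from the theory of Seifert fibrations. Take a $G$-invariant Riemannian metric on $\widetilde V$, and rescale it on each line so that $h$ translates by one unit. Do the same for $\widetilde V'$.

For $y\in C$, let $E_y$ be the set of isometries $\tau$ from the line over $y$ to the line over $k(y)$ with $\tau h=\phi(h)\tau$. These sets form a bundle of affine lines over $C$. The formula $\tau\mapsto\phi(g)\tau g^{-1}$ defines a fibrewise affine action of $B$ on this bundle.

Choose a continuous section $s$. Since $B$ acts properly and cocompactly, there is a compactly supported continuous function $\rho\ge0$ on $C$ with $\sum_{\gamma\in B}\rho(\gamma^{-1}y)=1$ for all $y$. Then
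$$y\longmapsto\sum_{\gamma\in B}\rho(\gamma^{-1}y)\;\gamma\cdot s(\gamma^{-1}y)$$
is an invariant continuous section. It defines the required homeomorphism $\tilde f$.

**Proof of (ii).** There may be infinitely many marked isomorphisms of the bases, even up to inner automorphisms. We reduce to finitely many.

*Step 1. One can decide whether a given marked $\beta:B\to B'$ lifts to a marked $\phi$.*

Find by search elements $c_j$ with $\beta(\bar S_j)=c_j\bar S'_jc_j^{-1}$. In any solution of (1), the element $c_j^{-1}\bar g_j$ centralizes $\bar S'_j$. We may also multiply $g_j$ on the right by any element centralizing $S'_j$. We show that this leaves at most two values of $\bar g_j$ to consider.

Suppose $S'_j=(t)$. By $(*)$, $\bar t$ is the half-turn about a point $y\in C'$. Any element of $G'$ reversing the line over $y$ fixes a point on it, and so also projects to this half-turn. It follows that the stabilizer of $y$ in $B'$ is $\langle\bar t\rangle$. The centralizer of $\bar t$ fixes $y$, so it too is $\langle\bar t\rangle$. We may therefore take $\bar g_j=c_j$.

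Suppose instead that $S'_j$ generates $P_{F'}$. Then $\bar P_{F'}$ is the full stabilizer of a boundary line of $C'$. It is infinite cyclic or infinite dihedral, and it contains its centralizer. In the dihedral case that centralizer is trivial, so $\bar g_j=c_j$. In the cyclic case, find $u\in P_{F'}$ projecting to a generator. Then $P_{F'}=\langle h',u\rangle$, and $u^2$ is central in this group. So we may take $\bar g_j\in\{c_j,c_j\bar u\}$.

Now apply Lemma 5.2 to each of these choices, with $\alpha(h)=h'^{\pm1}$.

*Step 2. Let $\mathcal M$ be the group of automorphisms of $B$ sending each $\bar S_j$ to a conjugate. Let $L\le\mathcal M$ consist of those induced by automorphisms of $G$ sending each $S_j$ to a conjugate. Then $L$ has finite index in $\mathcal M$.*

Since $W$ is finitely covered by a product, there is a finite-index normal subgroup $G_0\lhd G$ contained in $\ker\varepsilon$, with a homomorphism $\mu:G_0\to\mathbb Z$ that is injective on $G_0\cap Z$. Define a homomorphism $\lambda:G_0\to\mathbb Z$ by
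$$\lambda(x)=\sum_{g\in G/G_0}\varepsilon(g)\,\mu(gxg^{-1}).$$
Then $\lambda(gxg^{-1})=\varepsilon(g)\lambda(x)$ for all $g\in G$. On $G_0\cap Z$ we have $\lambda=[G:G_0]\,\mu$.

Hence $K=\ker\lambda$ is normal in $G$, it meets $Z$ trivially, and $Q=G/KZ$ is finite. So $G$ is a fibre product:
$$G\cong B\times_Q(G/K).$$

Let $q:B\to Q$ be the projection. Suppose $a\in\mathcal M$ satisfies the following two conditions:

- $q\circ a=q$;
- for each $j$, $a(\bar S_j)=k_j\bar S_jk_j^{-1}$ for some $k_j\in\ker q$.

Then $(a,\mathrm{id})$ is an automorphism of the fibre product. It sends $S_j$ to its conjugate by $(k_j,1)$. So $a\in L$.

The first condition defines a finite-index subgroup of $\mathcal M$, because $\operatorname{Hom}(B,Q)$ is finite. That subgroup permutes the finitely many $(\ker q)$-conjugacy classes within the $B$-conjugacy class of each $\bar S_j$. The second condition says that it fixes the class of $\bar S_j$, which is again a finite-index condition. This proves Step 2.

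*Step 3. The algorithm.*

Use (T7) to decide whether a marked isomorphism $\beta_0:B\to B'$ exists. If none does, answer no. Otherwise find one, and compute generators of $\mathcal M$.

Membership in $L$ is decidable by Step 1, applied with $V'=V$. Starting from the coset $L$, multiply on the left by the generators and their inverses until no new cosets appear. By Step 2, this terminates with representatives $a_1,\dots,a_m$ of $\mathcal M/L$.

Every marked isomorphism $B\to B'$ has the form $\beta_0a_i\ell$ with $\ell\in L$. It has a marked lift exactly when $\beta_0a_i$ does. Test these $m$ maps by Step 1.

This completes the proof of Proposition 5.1. ∎

## 6. Proof of Theorem B

If $M_Y$ or $M_{Y'}$ is orientable, the problem is settled by checking orientability and applying (T6) with both orientations.

Otherwise, form $N$ and $N'$. Use (T6) to determine whether they are geometric and, if so, their geometries. If these answers differ, then $Y\not\cong Y'$. By (T3), (T4) and Lemma 4.1, only the following cases remain.

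**Spherical.** Both spaces are $\Sigma$, and both bijections of the singular points extend.

**Flat.** By (T4) and Bieberbach's theorems, there are finitely many such atoms. Hence there are finitely many homeomorphism types of such atoms with an ordered singular set. Fix one triangulated representative of each type. This finite table is part of the algorithm. Order $\operatorname{Sing}Y$, transport the order by $\sigma$, and locate both inputs in the table by search.

**Sol.** By (T4), $Y$ is a Sol orbifold. The isotropy group of Sol consists of the maps $(\pm x,\pm y,z)$ and $(\pm y,\pm x,-z)$ [Sc]. It does not contain $-I$, so $Y$ is a manifold.

Being closed and non-orientable, $Y$ has positive first Betti number. It is therefore a sufficiently large $P^2$-irreducible manifold, and the same holds for $Y'$. Two such closed manifolds are homeomorphic exactly when their fundamental groups are isomorphic [Hei]. Here the groups are virtually polycyclic, and isomorphism of such groups is decidable [Se].

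**$\mathbb H^3$ or $\mathbb H^2\times\mathbb R$.** Each space is a single piece. A homeomorphism extending $\sigma$ induces a marked isomorphism, so Proposition 5.1 decides the question.

**Non-geometric.** Compute cutting systems $\mathcal F,\mathcal F'$, with associated JSJ systems $\mathcal T,\mathcal T'$. We first restrict the possible maps between the cutting surfaces to finite lists.

**Lemma 6.1.** *For tori $T\in\mathcal T$ and $T'\in\mathcal T'$, one can compute a finite set of isomorphisms $H_1(T)\to H_1(T')$ containing all those induced by homeomorphisms $(N,\mathcal T)\to(N',\mathcal T')$ taking $T$ to $T'$.*

*Proof.* If a hyperbolic JSJ piece is adjacent to $T$, use (T6) to list its homeomorphisms to the hyperbolic pieces of $N'$. Restrict these to the boundary.

Otherwise, let $R\subset H_1(T)$ consist of the classes, with both signs, of the regular fibres of all Seifert fibrations on the two sides. By (T3), $R$ is finite and spans $H_1(T;\mathbb Q)$. A homeomorphism as in the statement carries $R$ onto the corresponding set for $T'$. Its action on $H_1(T)$ is determined by that bijection. ∎

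For homeomorphic components $F\subset\mathcal F$ and $F'\subset\mathcal F'$, define a finite list $\mathcal L(F,F')$ of PL homeomorphisms as follows.

- For Klein bottles, take representatives of all four isotopy classes.
- For tori, each lift of $F$ to $N$ maps homeomorphically to $F$, and is a JSJ torus or one of its two parallel copies. The same holds for $F'$. Take representatives of all the classes given by Lemma 6.1, for all choices of lifts.

A *candidate* consists of an isomorphism between the dual graphs of $\mathcal F$ and $\mathcal F'$, written $V\mapsto V'$ and $F\mapsto F'$, and a choice of $b_F\in\mathcal L(F,F')$ for each $F$. The graph isomorphism includes a matching of the two sides of each surface. We require it to preserve types, and we require $\sigma$ to carry the singular points of $V$ onto those of $V'$.

There are finitely many candidates, and we can list them. Each gives a homeomorphism $\partial V\to\partial V'$ for every piece. By Proposition 5.1(ii), the next lemma finishes the proof.

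**Lemma 6.2.** *The bijection $\sigma$ extends to a homeomorphism if and only if, for some candidate, every pair $V,V'$ admits a marked isomorphism.*

*Proof.* Given such a candidate, Proposition 5.1(i) provides homeomorphisms of the pieces. They agree with $b_F$ on both sides of each $F$, so they glue to a homeomorphism extending $\sigma$.

Conversely, let $f:Y\to Y'$ extend $\sigma$. It induces an isomorphism $\Phi:\Gamma\to\Gamma'$ carrying $\pi=\pi_1N$ onto $\pi'=\pi_1N'$. Its lift $N\to N'$ is isotopic to a homeomorphism $g$ with $g(\mathcal T)=\mathcal T'$. We do not assume that $g$ commutes with the involutions.

Let $\mathbb T^*$ be the tree dual to the lifts of $\mathcal F$ in $\widetilde N$. Since $\mathcal F$ is two-sided, $\Gamma$ acts on $\mathbb T^*$ without inversions. Erasing the vertices of the product regions gives the JSJ tree $\mathbb T$, with an action of $\Gamma$. By the definition of a cutting system, $\mathbb T^*$ is obtained by subdividing exactly those edges of $\mathbb T$ that $\Gamma$ inverts.

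The map $g$ induces a $\Phi|_\pi$-equivariant isomorphism $\theta:\mathbb T\to\mathbb T'$. We claim that $\theta$ is $\Phi$-equivariant.

No JSJ piece is $T^2\times I$. So each edge stabilizer in $\pi'$ is a proper subgroup of both adjacent vertex stabilizers. Hence distinct vertices of $\mathbb T'$ have distinct stabilizers in $\pi'$. For $\gamma\in\Gamma$ and a vertex $v$, both $\theta(\gamma v)$ and $\Phi(\gamma)\theta(v)$ have stabilizer $\Phi(\gamma\pi_v\gamma^{-1})$ in $\pi'$. They are therefore equal, which proves the claim.

Thus $\theta$ matches the inverted edges and gives a $\Phi$-equivariant isomorphism $\mathbb T^*\to\mathbb T'^*$. This descends to a type-preserving isomorphism of the dual graphs.

On edge stabilizers, $\Phi$ gives isomorphisms $\pi_1F\to\pi_1F'$, well defined up to inner automorphisms. Each is represented by some $b_F\in\mathcal L(F,F')$. This is automatic for Klein bottles. For tori it follows from Lemma 6.1, because the edge stabilizer lies in $\pi$, where $\Phi$ is induced by $g$.

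On vertex stabilizers, $\Phi$ gives isomorphisms $\phi:G\to G'$. By equivariance, they satisfy (1) for the boundary tuples.

Finally, let $x\in V$ be singular. The involution $\phi(t_x)$ fixes a point of $\widetilde V'$. It has only one fixed point in $\widetilde N'$, and that point lies over $f(x)=\sigma(x)$. Therefore $\sigma(x)\in V'$, and $\phi(t_x)$ is conjugate in $G'$ to $t_{\sigma(x)}$. We have obtained a candidate for which every $\phi$ is marked. ∎

This proves Theorem B. ∎

## 7. Proof of Theorem A

Part (1) was proved in Section 3.

For (2), Lemma 4.1 and (T6) let us decide whether a triangulated space is an atom, and whether an atom is $S^3$ or $\Sigma$. So we can enumerate all expressions of the form in (1) and triangulate the spaces they describe. Search in parallel for a PL homeomorphism from one of these spaces to $X$. By (1), the search terminates, and the expression found represents the invariant of $X$.

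For (3), it suffices to decide isomorphism of two assemblies. There are finitely many bijections between their atoms, and finitely many compatible bijections between their singular points. Discard those that do not match the pairs. Test each remaining one, atom by atom, using Theorem B.

Together with (T6) for orientable manifolds, this decides homeomorphism of arbitrary closed Alexandrov 3-spaces. ∎

**Corollary.** *Closed Alexandrov 3-spaces can be listed algorithmically without repetition. Primeness is decidable, and the prime factors are computable. One can decide whether two choices of points give homeomorphic singular sums of two given spaces.*

*Proof.* For the list, enumerate triangulations and discard each one that is homeomorphic to an earlier one. The other statements follow from Theorems A and C, with (T6) in the orientable case. ∎
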